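\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\6}{\partial}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Kodaira embedding theorem for\\[2mm]
locally conformally K\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
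A complex manifold is locally conformally K\"ahler (LCK) if one of its coverings has a K\"ahler form which every deck transformation multiplies by a constant. We say that an LCK metric is of Hodge type if its twisted Bott--Chern class is the Chern class of a line bundle supported in a region where the Lee form is exact. Hodge metrics, Vaisman metrics and LCK metrics with potential are of this type. We prove that a compact LCK manifold of Hodge type has a finite cyclic covering which embeds into an LCK manifold with a global spherical shell, or is bimeromorphic to one. Conversely, all submanifolds of these model spaces are of Hodge type. As an application, we obtain an embedding criterion which involves only the cohomology of one real hypersurface.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Embedding theorems: a historical overview}

By Kodaira's theorem \cite{Ko}, a compact K\"ahler manifold with integral K\"ahler class is projective. The first analogue in LCK geometry is due to Ornea and Verbitsky, who immersed every compact Vaisman manifold in a diagonal Hopf manifold \cite{OV1}. Later they showed that in dimension at least 3 the submanifolds of linear Hopf manifolds are exactly the LCK manifolds with potential (\cite{OV2}; see \cite{OV3} for surfaces).

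Hopf manifolds can accommodate nothing more. Their submanifolds contain no rational curves, so blowing up one point destroys the embedding, although it preserves the LCK property.

A much larger family was introduced by Ma.~Kato \cite{Ka1}. Take a modification of a ball over finitely many points, remove a smaller ball from it, and identify the two boundary spheres. The result is called a {\bf Kato manifold}. These are exactly the compact manifolds which contain a global spherical shell. Brunella \cite{Br} constructed LCK metrics on all Kato surfaces. His construction works in every dimension when the modified ball is K\"ahler \cite{IOP,IOPR}.

In this paper we show that Kato manifolds are the model spaces for a Kodaira theorem in LCK geometry.

\subsection{Integrality for LCK metrics}

An LCK form $\omega$ with Lee form $\theta$ is closed for the differential $d_\theta=d-\theta\wedge$. Its class lies in cohomology with coefficients in the weight bundle, which has no integral structure. However, the weight bundle is trivial on any open set where $\theta$ is exact, and a line bundle supported in such a set has a twisted Chern class.

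\begin{definition}\label{hodge}
An LCK form $\omega$ on a compact manifold $M$ is {\bf of Hodge type} if
\[ \omega=e^{\nu}\,\Theta+d_\theta d^c_\theta\phi,\qquad \phi\in C^\infty(M,\R). \]
Here $\theta=d\nu$ on an open set $G\subset M$, and $\Theta$ is the curvature form of a Hermitian holomorphic line bundle $A$ on $M$ which has a holomorphic frame of unit length outside a compact subset of $G$. A manifold which admits such a form is also said to be of Hodge type.
\end{definition}

For $G=M$ this is Kodaira's condition. For $G=\emptyset$ it says that the K\"ahler covering has an automorphic potential. The definition makes no assumption of pseudoconvexity, of symmetry, or on the rank of the Lee class.

Our model spaces are the Kato manifolds {\bf of projective type}, for which the modifications are blow-ups of ideals (Definition \ref{projtype}).

\begin{theorem}\label{main}
Let $M$ be a compact LCK manifold of Hodge type. Then $M$ has a finite cyclic unramified covering which admits a holomorphic embedding into a Kato manifold of projective type, or is bimeromorphic to such a Kato manifold.

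Conversely, Kato manifolds of projective type and all their closed submanifolds are LCK of Hodge type.
\end{theorem}

Thus, up to finite coverings and bimeromorphic equivalence, the LCK manifolds of Hodge type are exactly the submanifolds of Kato manifolds of projective type. Section \ref{appl} gives a cohomological condition under which an arbitrary LCK manifold is of Hodge type.

\subsection{Filling the weight covering}

After a perturbation, the K\"ahler covering $\tilde M$ is infinite cyclic. Its metric shrinks towards one end and expands towards the other. We glue higher and higher powers of $A$ into one line bundle on $\tilde M$, trivial near the first end and very positive near the second. A vanishing theorem for generic flat bundles on $M$ gives both peak sections of this bundle and a Hartogs theorem.

The resulting functions fill the small end by a normal isolated singularity $(X,x)$. The deck transformation becomes a contraction $g$ of $X$. In the Vaisman case $g$ is an automorphism of a cone. In general it is only bimeromorphic, and it identifies $X$ with a germ in a blow-up of $X$ (Theorem \ref{structure}).

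For surfaces such data were studied by Kato \cite{Ka2} and by Fantini, Favre and Ruggiero \cite{FFR}. Our analysis uses Taubes' Fourier--Laplace method for periodic ends \cite{Ta}, which also appears in the recent work on class VII surfaces (see \cite{Li}). Analytic continuation in the weight was applied to the twisted $dd^c$-lemma by Pan and Sheng \cite{PS}.

\subsection{Removing the singularity}

It remains to extend $g$ to a contraction of the same kind on a smooth germ. For automorphisms such extensions are known \cite{OV2,Mo}. In general there is an obstruction: a non-invertible Kato germ of $\C^N$ has all its components divisible by one function, and $g$ need not have this property.

If $dg$ is nilpotent, we remove the obstruction by iterating $g$ and making the singularity worse, replacing $\calo_{X,x}$ by a subring of finite codimension. A toric construction then provides the smooth ambient space. If $g$ is not invertible and $dg$ is not nilpotent, we find an attracting formal curve, and $X$ becomes smooth after blowing up points along it. This is the only source of the second alternative in Theorem \ref{main}.

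We leave two questions open.

\begin{question}
Can the finite covering, or the bimeromorphic alternative, be removed from Theorem \ref{main}?
\end{question}

\begin{question}
Nothing is claimed here about Inoue surfaces and Oeljeklaus--Toma manifolds. Are there model spaces for LCK manifolds which are not of Hodge type?
\end{question}

\section{LCK manifolds and Kato manifolds}

\subsection{The weight covering}

Throughout the paper $M$ is compact and connected. Curves are projective, so we assume $n=\dim_\C M\geq2$. A Hermitian form $\omega$ is {\bf LCK} if $d\omega=\theta\wedge\omega$ for a closed form $\theta$; see \cite{OV4} for background. We normalize $dd^c=\sqrt{-1}\,\6\bar\6$. Where $\theta=d\nu$, the form $e^{-\nu}\omega$ is K\"ahler and $d_\theta d_\theta^c\phi=e^\nu dd^c(e^{-\nu}\phi)$. The {\bf weight} of a Hermitian line bundle in a frame $e$ is $-\log|e|^2$, and its curvature form is $dd^c$ of the weight.

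\begin{claim}\label{normal}
Let $M$ be of Hodge type and not projective. Then there exist
\begin{itemize}
\item a connected $\Z$-covering $\tilde M\to M$ with generator $\gamma$, and a smooth function $t$ on $\tilde M$ with $t\circ\gamma=t-1$, having $0$ as a regular value;
\item a Hermitian holomorphic line bundle $A$ on $M$, with curvature $\Theta$, which has a holomorphic unit frame near the image of $t^{-1}(0)$;
\item a number $\lambda>1$ and a smooth function $\phi$ with $\phi\circ\gamma=\lambda^{-1}\phi$,
\end{itemize}
such that the form
\begin{equation}\label{Omega}
\Omega=\lambda^{\lfloor t\rfloor}\Theta+dd^c\phi
\end{equation}
is K\"ahler. In particular, $\gamma^*\Omega=\lambda^{-1}\Omega$.
\end{claim}

\begin{proof}
After a conformal change, $\nu$ and $\theta$ vanish near a compact smooth domain $K$ whose interior contains the compact set of Definition \ref{hodge}. Write $A=\bigotimes A_j$, where $A_j$ equals $A$ on the $j$-th component of $K$ and is trivial elsewhere. If $\theta$ is exact, then $M$ has a K\"ahler class which is a real combination of the $c_1(A_j)$. Then $M$ is projective by Kodaira's theorem.

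Suppose $\theta$ is not exact. The kernel of $H^1(M,\R)\to H^1(K,\R)$ is a rational subspace. Hence we may perturb $\theta$, among closed forms vanishing near $K$, so that its class becomes rational. The form $\Theta+d_\theta d_\theta^c\phi$ remains positive.

Now $\theta=-\log\lambda\cdot d\tau$, where $\lambda>1$ and $\tau:M\to\R/\Z$ is surjective on $\pi_1$. The map $\tau$ is constant on each component of $K$. After a rotation its values there are $\tau_j\in(0,1)$, and $0$ is a regular value. Let $t$ be the lift of $\tau$. Then $\lambda^t\omega$ has the form \eqref{Omega}, with $\sum\lambda^{\tau_j}\Theta(A_j)$ in place of $\Theta$. Approximate the numbers $\lambda^{\tau_j}$ by rationals and clear the denominators.
\end{proof}

\subsection{Kato data}

We denote by $\m$ the maximal ideal of a germ. We use the standard fact that a composition of blow-ups with centres over the base point of a normal germ is the blow-up of one $\m$-primary ideal.

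\begin{definition}
A {\bf Kato datum} $(X,\pi,\sigma)$ consists of
\begin{itemize}
\item a reduced irreducible germ $(X,x)$ of dimension $\geq2$, smooth outside $x$;
\item a map $\pi:Y\to X$, which is the identity or the blow-up of an $\m$-primary ideal;
\item an isomorphism of germs $\sigma:(X,x)\to(Y,y)$, where $y\in\pi^{-1}(x)$.
\end{itemize}
We require that $Y\setminus y$ be smooth, and that the iterates of $g=\pi\circ\sigma$ converge to $x$ uniformly near $x$. The datum is called {\bf normal} or {\bf smooth} if $X$ is.
\end{definition}

The condition on $g$ means that all eigenvalues of $dg$ on the Zariski tangent space have modulus $<1$. Embed $X$ in this space, and choose a Hermitian norm with $|g(w)|\leq\kappa|w|$, $\kappa<1$. Put $X(r)=X\cap\{|w|<r\}$. For small $r$, the map $\sigma\pi$ glues the two boundary components of
\[ \pi^{-1}\big(\overline{X(r)}\big)\setminus\sigma(X(r)). \]
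We obtain a compact complex manifold $M(X,\pi,\sigma)$.

Kato data can be iterated, as in \cite{IOP}. Let $Y_1=Y$, and let $Y_{k+1}\to Y_k$ be a copy of $\pi$ performed at the point $\sigma_k(x)$. This gives data $(X,\pi_k,\sigma_k)$ with $\pi_k\sigma_k=g^k$. The increasing union
\[ V=\bigcup_k\big(\pi_k^{-1}(X(r))\setminus\sigma_k(x)\big) \]
is a neighbourhood of one end, denoted $\infty$, in a $\Z$-covering of $M(X,\pi,\sigma)$. The maps $\pi_k$ define a proper map
\begin{equation}\label{rho}
\rho:V\cup\{\infty\}\to X(r),\qquad \rho\circ\gamma=g\circ\rho,
\end{equation}
which is biholomorphic over $X(r)\setminus x$. Different choices of $X(r)$ give different fundamental domains in the same covering, hence the same manifold. The manifold $M(X,\pi_k,\sigma_k)$ is a cyclic $k$-fold covering of $M(X,\pi,\sigma)$.

\begin{definition}\label{projtype}
A {\bf point modification} of a manifold is a smooth blow-up of an ideal with finite (possibly empty) zero set. A {\bf Kato manifold of projective type} is a point modification of $M(X,\pi,\sigma)$, where the datum is smooth.
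\end{definition}

\subsection{LCK metrics on Kato manifolds}

The following is Brunella's construction \cite{Br}, carried out on a line bundle. Definition \ref{hodge} is inherited by submanifolds, so it proves the converse part of Theorem \ref{main}.

\begin{proposition}\label{converse}
For every Kato datum, $M(X,\pi,\sigma)$ and its point modifications are of Hodge type.
\end{proposition}

\begin{proof}
Let $I=(b_0,\dots,b_l)$ be the ideal blown up by $\pi$, with $I=(1)$ if $\pi$ is the identity. The bundle $A=I\cdot\calo_Y$ has the frame $1$ outside $\pi^{-1}(x)$. The weight $\log\sum|b_i|^2+|w|^2$ in this frame defines a positive metric on $A$.

In a suitable frame near $y$, the weight pulls back under $\sigma$ to a function $\psi_-\geq c|w|^2$, $c>0$, vanishing at $x$. Replace $\psi_-$ by its regularized maximum with $\chi=\epsilon(1+|w|^2)$, for small $\epsilon$. The metric stays positive, and now $\psi_-=\chi$ near $\overline{X(r)}$ for small $r$.

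Choose $r'<r$ with $g(\overline{X(r)})\subset X(r')$. Let $\psi_+$ be the weight in the frame $1$ over $r'\leq|w|\leq r$, and let $\chi_1$ be the value of $\chi$ on an intermediate sphere. For large $\lambda$, the regularized maximum of $\psi_+$ and $\lambda(\chi-\chi_1)$ equals $\psi_+$ near $|w|=r'$, and equals $\lambda(\chi-\chi_1)$ near $|w|=r$. Use it as the new weight, and rescale the frame.

We now have a positive metric on the fundamental domain, with weight $\chi$ near the inner boundary and $\lambda\chi$ near the outer one. Identify the two frames, obtaining a bundle on $M(X,\pi,\sigma)$. Give it a metric $h$ for which this frame has unit length near the glued boundary. Our positive metric is $he^{-\phi}$, where $\phi$ extends to an automorphic function on the covering. Its curvature extends to a form \eqref{Omega}, which is of Hodge type.

For a point modification, choose $r$ so that the centres avoid the glued boundary. Then add a small rational multiple of the curvature of the relatively ample exceptional bundle, which is trivial away from the exceptional set, and clear the denominator.
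\end{proof}

\section{Holomorphic functions on the weight covering}

In this Section we keep the notation of Claim \ref{normal}. Norms and adjoints refer to the complete invariant metric $\omega=\lambda^{-t}\Omega$, unless stated otherwise. We write $\Delta=\Lambda_\omega dd^c$.

\subsection{A vanishing theorem}

\begin{claim}\label{tprime}
There is a smooth function $t'$ with $t'\circ\gamma=t'-1$ such that $\Delta t'$ is a positive constant $c$.
\end{claim}

\begin{proof}
On $M$ the operator $\Delta$ has index $0$. By the maximum principle, its kernel is $\R$ and its image does not contain $1$. Hence we can add an invariant function to $t$ to make $\Delta t'$ constant. Stokes' theorem for the invariant form $\lambda^{(1-n)t'}d^ct'\wedge\Omega^{n-1}$ gives
\[ \int_M\lambda^{(1-n)t'}dd^ct'\wedge\Omega^{n-1}
=(n-1)\log\lambda\int_M\lambda^{(1-n)t'}dt'\wedge d^ct'\wedge\Omega^{n-1}>0. \qedhere\]
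\end{proof}

For $z\in\C^*$, let $L_z$ be the flat line bundle on $M$ whose sections are the functions $u$ on $\tilde M$ with $\gamma^*u=zu$.

\begin{proposition}\label{vanishing}
For $1\leq q\leq n-1$, we have $H^q(M,L_z)=0$ for all $z$ outside a closed discrete subset of $\C^*$.
\end{proposition}

\begin{proof}
Consider a holomorphic family of differential operators with injective symbol on a compact manifold. The set of parameters with non-zero kernel is analytic. So if the parameter is $z\in\C^*$ and one kernel vanishes, then all kernels vanish outside a discrete set. The same is true for $H^q(M,L_z)$, by Grauert's semicontinuity theorem.

Let $\beta\neq0$ be a holomorphic $q$-form with values in $L_z$. The function $\log|\beta|^2+2t'\log|z|$ is invariant, and at its maximum we get $2c\log|z|\leq C$, where $C$ depends only on the curvature of $\omega$. Therefore such forms exist only for a discrete set of $z$.

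Let $\mathcal H_z$ be the space of $L_z$-valued $(0,q)$-forms $\alpha$ with
\[ \bar\6\alpha=0,\qquad \Lambda_\omega\6\alpha=0. \]
By the K\"ahler identities the second equation means $\bar\6^*_\Omega\alpha=0$, so this system has injective symbol.

Suppose $|z|^2=\lambda^{n-q-1}$ and $\alpha\in\mathcal H_z$. Then $\alpha\wedge d\bar\alpha\wedge\Omega^{n-q-1}$ is invariant, so
\[ \int_M d\alpha\wedge d\bar\alpha\wedge\Omega^{n-q-1}=0. \]
The form $d\alpha=\6\alpha$ is primitive of type $(1,q)$. By the Hodge--Riemann relations it vanishes, that is, $\bar\alpha$ is holomorphic. Hence $\mathcal H_z=0$ at some point of this circle, and therefore outside a discrete subset of $\C^*$.

Finally, suppose $|z|^2=\lambda^{n-q}$. Then $\int_M|\alpha|^2_\Omega\,\Omega^n$ is well defined for $L_z$-valued $(0,q)$-forms. The representative of a Dolbeault class which minimizes this norm lies in $\mathcal H_z$. Hence $H^q(M,L_z)=0$ for some $z$.
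\end{proof}

By Claim \ref{tprime}, we can fix $\epsilon>0$ such that $v=e^{-\epsilon t'}$ satisfies $\Delta v\leq0$. Fix also $a\in(0,\epsilon)$ such that $H^1(M,L_z)=0$ on the whole circle $|z|=e^a$.

\begin{claim}\label{floquet}
Put $\|\alpha\|^2=\int_{\tilde M}|\alpha|^2e^{2at}\omega^n$. Then all compactly supported $(0,1)$-forms on $\tilde M$ satisfy
\[ \|\alpha\|^2\leq C\big(\|\bar\6\alpha\|^2+\|\bar\6^*\alpha\|^2\big). \]
\end{claim}

\begin{proof}
For $|z|=e^a$ the form $\alpha_z=\sum_kz^{-k}(\gamma^k)^*\alpha$ takes values in $L_z$, and $e^{2at}$ is a Hermitian metric on $L_z$. The transform $\alpha\mapsto\alpha_z$ commutes with $\bar\6$ and $\bar\6^*$. By Parseval's identity, $\|\alpha\|^2$ is the mean of $\|\alpha_z\|^2_M$ over the circle. The first eigenvalue of the Laplacian on $L_z$-valued $(0,1)$-forms is positive and continuous in $z$, so it has a positive lower bound.
\end{proof}

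Since $\omega$ is complete, it follows that every $\bar\6$-closed $(0,1)$-form of finite norm equals $\bar\6u$ with $\|u\|<\infty$.

\subsection{Hartogs theorem}

The manifold $\tilde M$ has two ends. Let $P_0$ be the unbounded component of $\{t>0\}$, and let $U$ be the unbounded component of $\tilde M\setminus\bar P_0$. Then $\Sigma=\6U$ is a compact hypersurface contained in $\{t=0\}$. Both $U$ and $P=\tilde M\setminus\bar U$ are connected. Since $\bar P_0\subset\gamma P_0$, we have $\gamma\bar U\subset U$. Therefore
\[ W=\bar U\setminus\gamma U \]
is a compact fundamental domain. We denote by $\infty$ the end $t\to-\infty$, which lies on the side of $U$.

\begin{proposition}\label{hartogs}
Every function $h$ holomorphic near $\Sigma$ extends to a bounded holomorphic function near $\bar U$. Every bounded holomorphic function defined near $\infty$ has a limit at $\infty$.
\end{proposition}

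\begin{proof}
We start as in Ehrenpreis' proof of the Hartogs theorem. Let $h$ be defined on a collar $N$ of $\Sigma$. Take a smooth function $\chi$ such that, outside a smaller collar, $\chi=1$ on $U$ and $\chi=0$ on $P$. Solve $\bar\6u=h\bar\6\chi$ with $\|u\|<\infty$. Outside a compact set $u$ is holomorphic, so $|u|\leq Ce^{-at}$.

The function $h_+=\chi h-u$ is holomorphic on $P\cup N$ and tends to $0$ as $t\to+\infty$. For $R>0$, the function $\log|h_+|-Rv$ is $\Delta$-subharmonic. The maximum principle on $\{t'\geq t_0\}\subset P$ gives
\[ \log|h_+|\leq C+R(v-e^{-\epsilon t_0}), \]
with $C$ independent of $R$. Letting $R\to\infty$, we get $h_+=0$ on $\{t'>t_0\}$, hence on $P\cup N$. Thus $u+(1-\chi)h$ is a holomorphic extension of $h$ to $U\cup N$; we denote it again by $h$. Since $a<\epsilon$, for every $\eta>0$ the subharmonic function $|h|-\eta v$ tends to $-\infty$ at the end $\infty$. Hence $|h|\leq\max_\Sigma|h|$.

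Now let $h$ be real, bounded and pluriharmonic near $\infty$. Let $m_k$ and $M_k$ be its infimum and supremum on $\gamma^kU$, for large $k$. The same barrier $v$ shows that they are attained on $\gamma^k\Sigma$. Harnack's inequality for the compact set $\gamma\Sigma\subset U$ gives
\[ M_{k+1}-m_k\leq C(m_{k+1}-m_k). \]
The right hand side tends to $0$, because $m_k$ is monotone and bounded.
\end{proof}

\subsection{Peak sections}

\begin{proposition}\label{peak}
On a neighbourhood of $W$ there is a holomorphic line bundle $\mathcal A$, trivial near $\Sigma$ and near $\gamma\Sigma$, with holomorphic sections $s_0,\dots,s_l$ whose 1-jets span the space of 1-jets at every point of $W$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the line bundle on $\tilde M$ which equals $A^{\lfloor\lambda^k\rfloor}$ on $\{k\leq t\leq k+1\}$, the pieces being glued by the unit frame. It is trivial on $\{t\leq0\}$. Multiply its metric by $e^{2at-\xi\phi}$, where $\xi=0$ for $t\leq-1$ and $\xi=1$ for $t\geq0$. By \eqref{Omega}, the curvature on $\{t\geq0\}$ is
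\begin{equation}\label{curv}
\Omega-\{\lambda^{\lfloor t\rfloor}\}\Theta-2a\,dd^ct\ \geq\ (\lambda^t-C)\,\omega,
\end{equation}
where the braces denote the fractional part.

The inequality of Claim \ref{floquet} holds for $\mathcal B$-valued $(0,1)$-forms supported in $\{t\leq-1\}$. It also holds for forms supported where $t$ is large. This follows from \eqref{curv} and the Hermitian Bochner--Kodaira--Nakano inequality for $\mathcal B\otimes K_{\tilde M}^{-1}$ \cite[Ch.~VII]{De}, because the torsion and curvature of $\omega$ are bounded. Using cut-off functions, we get a compact set $K$ such that
\[ \|\alpha\|^2\leq C\big(\|\bar\6\alpha\|^2+\|\bar\6^*\alpha\|^2+\|\alpha\|^2_{L^2(K)}\big) \]
for all compactly supported $\mathcal B$-valued $(0,1)$-forms. On a complete manifold this estimate implies that $\bar\6$ has closed range on $L^2$-sections (\cite[\S1.1]{Ho}, \cite[\S3.1]{MM}). Thus for every compactly supported smooth section $s$ there is a holomorphic section $s'$ of $\mathcal B$ with
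\begin{equation}\label{closed}
\|s-s'\|\leq C\|\bar\6s\|.
\end{equation}

We now construct peak sections as in \cite{Ti}. Put $\mathcal A=(\gamma^{-k})^*\mathcal B$, with $k$ large. It satisfies \eqref{closed} with the same constant. Near $p\in W$, choose coordinates $w$ centred at $p$ and a potential $\psi$ of $\Omega$ with $c|w|^2\leq\psi\leq C|w|^2$. By \eqref{curv}, $\mathcal A$ has a local frame $e$ of weight $\lambda^k\psi+O(1)$. All constants and the size of the chart are uniform in $p$ and $k$.

Take $s=\chi\ell e$, where $\ell$ is one of $1,w_1,\dots,w_n$ and $\chi$ is a cut-off function equal to $1$ near $p$. Then $\|\bar\6s\|\leq Ce^{-c'\lambda^k}$, with $c'>0$. Apply \eqref{closed} and the Cauchy estimates on the ball of radius $\lambda^{-k/2}$. The 1-jet of $(s-s')/e$ at $p$ tends to $0$ as $k\to\infty$, uniformly in $p$. So for large $k$ the holomorphic sections of $\mathcal A$ span the 1-jets on $W$. By compactness, finitely many of them suffice.
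\end{proof}

\section{The Kato datum of an LCK manifold of Hodge type}

\begin{theorem}\label{structure}
Let $M$ be of Hodge type and not projective. Then $M$ is a point modification of $M(X,\pi,\sigma)$ for a normal Kato datum.
\end{theorem}

The proof occupies this Section.

\subsection{Filling the end}

Let $e_+$ be a frame of $\mathcal A$ near $\Sigma$. By Proposition \ref{hartogs}, the functions $b_i=s_i/e_+$ extend to $U$. They define a map $\Phi=(b_0,\dots,b_l)$, which is continuous on $U^+=U\cup\{\infty\}$ and is an immersion near $\Sigma$.

Let $E\subset U$ be the analytic set of points which are not isolated in their fibre of $\Phi$. Its closure in $U^+$ is compact. By the maximum principle, $\Phi$ is constant on every closed irreducible analytic subset of $U$ with compact closure in $U^+$. So $E$ is the union of all such subsets of positive dimension, and $\gamma E\subset E$.

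Let $\rho:U^+\to X$ collapse each compact connected component of $E$ to a point, and collapse $\infty$ together with all non-compact components to one point $x$.

\begin{claim}
The space $X$ has a normal complex structure for which $\rho|_U$ is holomorphic. It contains no compact subvarieties of positive dimension.
\end{claim}

\begin{proof}
Each collapsed set is a compact connected component of a fibre of $\Phi$. Hence it has a neighbourhood $V\subset U^+$ which $\Phi$ maps properly to a ball. Away from $x$, the Stein factorization of these maps gives the complex structure.

At $x$, normalize $\Phi(\infty)=0$, and let $X^\circ$ be the Stein factorization over the punctured ball. Its image is analytic of pure dimension $n$, and extends across $0$ by the Remmert--Stein theorem. After shrinking and projecting, $X^\circ$ becomes a finite branched covering of a punctured ball in $\C^n$. Since $n\geq2$, the branch divisor extends across the centre, again by Remmert--Stein. By the Grauert--Remmert theorem \cite{GR}, a finite unramified covering of the complement of a divisor extends uniquely to a normal branched covering. Thus $X^\circ$ is completed by finitely many normal points.

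The map from $V\setminus\Phi^{-1}(0)$ to this completion extends holomorphically to $V\setminus\infty$ by Riemann's theorem, and continuously to $\infty$ by Proposition \ref{hartogs}. The extension is proper. Its fibres are connected, because normal spaces are locally irreducible. So it coincides with $\rho$.

Finally, $\Phi$ descends to a holomorphic map $X\to\C^{l+1}$ with discrete fibres. This proves the last assertion.
\end{proof}

The set $T=\rho(E)\cup\{x\}$ is compact and countable, and can accumulate only at $x$. Outside $T$ the map $\rho$ is biholomorphic. The singular locus of $X$ is analytic and lies in $T$, so it is finite.

\subsection{The blow-up}

Let $\hat X$ be obtained from $U^+$ by collapsing only the sets $\gamma\rho^{-1}(p)$, $p\in T$. Then $\gamma$ induces an open embedding $\sigma:X\to\hat X$, whose image has complement $W\setminus\Sigma$. The map $\rho$ induces a proper bimeromorphic map $\hat\pi:\hat X\to X$. The map $g=\hat\pi\sigma$ satisfies $g\rho=\rho\gamma$, so its iterates converge uniformly to $x$.

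Every compact subvariety of $\hat X$ of positive dimension meets $W$, since it cannot lie in $\sigma(X)$. Only finitely many components of $E$ meet $W$. Hence $\hat\pi$ is an isomorphism outside a finite set $T_1\subset T$.

\begin{claim}
Near each point of $T_1$, the map $\hat\pi$ is the blow-up of an ideal supported at this point.
\end{claim}

\begin{proof}
Extend $\mathcal A$ trivially over $\sigma(X)$, using its frame near $\gamma\Sigma$. By Proposition \ref{hartogs} the sections $s_i$ extend to $\hat X$.

We use Grauert's criterion \cite{Gr}: a line bundle on a compact complex space is ample if, on every irreducible subvariety of positive dimension, it has a section which vanishes somewhere but not identically. The fibres of $\hat\pi$ satisfy this condition, because their subvarieties meet $W$, where the $s_i$ span the 1-jets. So $\mathcal A$ is $\hat\pi$-ample.

We may assume $b_0\neq0$. The meromorphic section $s_0/b_0$ equals $e_+$ near $\Sigma$. Its divisor is therefore compact, and lies over $T_1$. So this section identifies $\hat\pi_*\mathcal A^j$ with $\calo_X$ outside $T_1$. Since $X$ is normal, $\hat\pi_*\mathcal A^j$ is an ideal. For large $j$ its blow-up is $\hat X$.
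\end{proof}

\subsection{Proof of Theorem \ref{structure}}

Let $p\in T\setminus x$. The fibre $\rho^{-1}(p)$ is a compact subset of $U$, so it misses $\gamma^kU$ for large $k$. Therefore, over a neighbourhood of $p$, the map $\rho$ is a composition of finitely many copies of $\hat\pi$. It is thus the blow-up of an ideal supported at $p$.

If moreover $p\notin T_1$, then $\rho^{-1}(p)=\gamma\rho^{-1}(p')$ for some $p'\in T\setminus x$. This cannot be repeated indefinitely. Hence $T\setminus x$ lies in the union of the forward $g$-orbits of $T_1$, and the set
\[ T'=\{p\in T\setminus x\ |\ g(p)=x\} \]
is finite.

Let $Y$ be obtained from $\hat X$ by restoring the collapsed sets over $\sigma(T')$, and let $\pi:Y\to X$ be the projection. Along $\pi^{-1}(x)$, the space $Y$ is smooth except possibly at $\sigma(x)$. So the germ of $(X,\pi,\sigma)$ at $x$ is a normal Kato datum.

Choose a small $r$ such that $\6X(r)$ misses $T$, and put $V=U\cap\rho^{-1}(X(r))$. Then $\bar V\setminus\gamma V$ is a fundamental domain for $M$. Its natural map to $\pi^{-1}(\overline{X(r)})\setminus\sigma(X(r))$ respects the gluing. It is an isomorphism except over finitely many interior points $\sigma(p)$, with $p\in T\setminus X(r)$, where it is the blow-up of an ideal. This proves Theorem \ref{structure}. \qed

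\section{Embedding theorem for LCK manifolds}

\subsection{Smooth ambient modifications}

Any blow-up of $X\subset\C^N$ is the strict transform of $X$ in a blow-up of $\C^N$. We need the latter to be smooth, and resolving its singularities could change the strict transform. The following lemma avoids this.

Recall that two embeddings of a germ into $(\C^N,0)$ differ by an automorphism of $(\C^N,0)$.

\begin{lemma}\label{toric}
Let $(X,x)$ be a reduced irreducible germ, smooth outside $x$, and let $\pi:Y\to X$ be a proper modification, biholomorphic over $X\setminus x$. Let $Z_1,\dots,Z_s$ be effective Cartier divisors whose union is $\pi^{-1}(x)$. For $d\in\Z^s$ put $\calo(d)=\calo_Y(-\sum d_iZ_i)$. Assume that
\begin{enumerate}
\item[(i)] $\m\cdot\calo_Y\subset\calo(1,\dots,1)$;
\item[(ii)] $\calo(d)$ is $\pi$-ample for some $d$ with positive entries.
\end{enumerate}
Then, for all large $N$ and every embedding $(X,x)\subset(\C^N,0)$, there is a point modification of $(\C^N,0)$ in which the strict transform of $X$ is $Y$.
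\end{lemma}

\begin{proof}
It suffices to treat one embedding for each large $N$. Let $e_1,\dots,e_s$ be the standard basis of $\Z^s$. Replace $d$ by a multiple, so that $\calo(d)$ and all $\calo(d+e_i)$ are relatively very ample. Their sections are functions on the normalization of $X$ which vanish to high order, so we may assume that they are functions on $X$.

Choose functions $y_1,\dots,y_N$ on $X$ and assign them degrees in $\Z_{>0}^s$ as follows. Take generators of $\m$, with degree $(1,\dots,1)$. Take generators of $\pi_*\calo(d)$ and of each $\pi_*\calo(d+e_i)$, with degrees $d$ and $d+e_i$. Add any number of zero functions, with degree $(1,\dots,1)$. These functions embed $X$ in $\C^N$, and by (i) each $y_\alpha$ is a section of $\calo(\deg y_\alpha)$.

Let $J_l\subset\C[y_1,\dots,y_N]$ be spanned by the monomials whose degree is $\geq ld$ in each component. The algebra $\bigoplus J_l$ is finitely generated by Gordan's lemma. Its Proj, denoted $Q$, is the blow-up of $J_l$ for a suitable $l$, and this ideal is supported at $0$. We have $J_l\cdot\calo_Y=\calo(ld)$, and $J_l$ contains all products of $l$ generators of $\pi_*\calo(d)$. Hence the strict transform of $X$ in $Q$ is $Y$.

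Fix a point of $Y$. Among the $y_\alpha$ choose $p_0,p_1,\dots,p_s$, of degrees $d,d+e_1,\dots,d+e_s$, which generate the corresponding bundles at this point. The point lies in the affine chart of $Q$ defined by $p_0$. The ring of this chart is spanned by the monomials of degree $\geq0$ in which only $p_0$ may have a negative exponent. Put
\[ u_i=p_i/p_0,\qquad \tau=u^d/p_0,\qquad v_\alpha=y_\alpha/u^{\deg y_\alpha}, \]
where $y_\alpha$ runs over the remaining variables. The function $\tau$ has degree $0$ and does not vanish at our point. After inverting it, the ring of the chart becomes $\C[\tau^{\pm1},u_i,v_\alpha]$. Thus $Q$ is smooth along $Y$. It remains to resolve the singularities of $Q$, which lie over $0$, by blow-ups with centres over its singular locus.
\end{proof}

\begin{corollary}\label{extension}
Let $(X,\pi,\sigma)$ be a Kato datum such that $\pi$ is the identity or satisfies the assumptions of Lemma \ref{toric}. Then, for all large $N$, the manifold $M(X,\pi,\sigma)$ embeds into the manifold of a smooth Kato datum of dimension $N$.
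\end{corollary}

\begin{proof}
Embed $X$ in $T_xX\times0\subset T_xX\times\C^{N'}=\C^N$. Let $\Pi:Q\to\C^N$ be the smooth modification of Lemma \ref{toric}, or the identity. Then $\sigma$ is a second embedding of $X$ in a smooth germ of dimension $N$, so it extends to an isomorphism $\sigma':(\C^N,0)\to(Q,y)$. Precompose $\sigma'$ with $(w,w')\mapsto(w,\epsilon w')$. The differential of $\Pi\sigma'$ is block triangular, with diagonal blocks $dg$ and $O(\epsilon)$. So $(\C^N,\Pi,\sigma')$ is a Kato datum for small $\epsilon$.

Since $\sigma'^{-1}(Y)=X$ near $0$, the intersection of its fundamental domain with $Y$ is the fundamental domain of $(X,\pi,\sigma)$. The gluing maps agree.
\end{proof}

\subsection{Superattracting germs}

We write $u\lesssim u'$ if $u\leq Cu'$ locally.

\begin{proposition}\label{nilpotent}
Let $(X,\pi,\sigma)$ be a normal Kato datum with $dg$ nilpotent. Then there is $k$ such that, for all large $N$, the manifold $M(X,\pi_k,\sigma_k)$ embeds into the manifold of a smooth Kato datum of dimension $N$.
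\end{proposition}

\begin{proof}
Let $I$ and $I_k$ be the $\m$-primary ideals blown up by $\pi$ and $\pi_k$. We make three choices, in this order. Choose $c$ with $\m^{c-1}\subset I$. Since $dg$ is nilpotent, we can choose $k$ with
\[ |g^k(w)|\lesssim|w|^{2c}. \]
Finally, choose $r$ with $\m^r\subset I_k$. Then $\m^{cr}\subset I_kI^r\subset\m^r$.

The map $\pi_k$ factors through $\pi$. So the ideal $I_kI^r$ defines a Cartier divisor $Z$ on $Y_k$, and $-Z$ is $\pi_k$-ample. A local equation $\zeta$ of $Z$ satisfies
\begin{equation}\label{loj}
|\pi_k|^{cr}\lesssim|\zeta|\lesssim|\pi_k|^r.
\end{equation}
Consider the $\m$-primary ideal
\[ \mathfrak a=\{u\in\calo_{X,x}\ |\ |u|\lesssim|w|^{2cr}\}. \]
Identify the germ of $Y_k$ at $\sigma_k(x)$ with $X$, so that $\pi_k$ becomes $g^k$ there. By \eqref{loj}, at this point $|\zeta|\lesssim|w|^{2cr}$, that is, $\zeta\in\mathfrak a$. For $u\in\mathfrak a$, \eqref{loj} gives
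\[ |\pi_k^*u/\zeta|\lesssim|\pi_k|^{cr}. \]
Since $Y_k$ is normal, $\pi_k^*u/\zeta$ is holomorphic, and its germ at $\sigma_k(x)$ belongs to $\mathfrak a$.

The subalgebra $\C+\mathfrak a\subset\calo_{X,x}$ has finite codimension. It is the local ring of a germ $X'$ with normalization $X$ and maximal ideal $\mathfrak a$. Let $Y'$ be obtained from $Y_k$ by the same change of the local ring at $\sigma_k(x)$. We have just shown that $\pi_k$ defines a holomorphic map $Y'\to X'$, that $Z$ is a Cartier divisor on $Y'$, and that $\mathfrak a\cdot\calo_{Y'}\subset\calo_{Y'}(-Z)$. The divisor $-Z$ is relatively ample on $Y'$, because ampleness can be checked on the normalization.

So Lemma \ref{toric} applies with $s=1$. In particular $Y'\to X'$ is a blow-up, and together with $\sigma_k$ it forms a Kato datum. Its manifold is still $M(X,\pi_k,\sigma_k)$, since nothing has changed in the fundamental domain. Now apply Corollary \ref{extension}.
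\end{proof}

\subsection{Non-invertible germs with a non-zero eigenvalue}

\begin{proposition}\label{linear}
Let $(X,\pi,\sigma)$ be a normal Kato datum such that $\pi$ is not the identity and $dg$ is not nilpotent. Then some $M(X,\pi_k,\sigma_k)$ is bimeromorphic to the manifold of a smooth Kato datum.
\end{proposition}

We write $\calo=\calo_{X,x}$, and freely replace $g$ by an iterate. Zero sets and preimages are understood as germs at $x$.

\begin{claim}
After passing to an iterate, there is $f\in\m$, $f\neq0$, with $g^*f=\mu f$, $\mu\in\C^*$, and $\{f=0\}=g^{-1}(x)$. We may assume that $f$ is not a proper power in $\calo$.
\end{claim}

\begin{proof}
As in \cite{OV3}, the operator $g^*$ on bounded holomorphic functions on $X(r)$ vanishing at $x$ is compact. It has a non-zero eigenvalue on the quotient $\m/\m^2$. By the Riesz--Schauder theorem it has an eigenfunction $f_0$ with this eigenvalue. Then $f_0$ vanishes on $g^{-1}(x)$.

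Let $h\in\calo$ be the pullback under $\sigma$ of an equation of the exceptional divisor. Then $\{h=0\}=g^{-1}(x)$, so $h$ divides a power $f_0^m$. Therefore all the functions $h_k=h\circ g^k$ divide $f_0^m$. Their divisors form a finite set, so $h_{k+l}/h_k$ is a unit for some $k$ and some $l>0$.

Put $e=l(k+1)$. Then $h_k\circ g^e=uh_k$ for a unit $u$. The germs $g^{-j}(x)$ increase with $j$ and coincide for $j=k+1$ and $j=k+1+e$. Hence $\{h_k=0\}=g^{-e}(x)$. The convergent product
\[ f=h_k\prod_{j\geq0}\frac{u\circ g^{ej}}{u(x)} \]
satisfies $f\circ g^e=u(x)f$. Finally, any root of $f$ in $\calo$ is again an eigenfunction, and we take one of the largest possible order.
\end{proof}

\begin{claim}\label{arc}
There is a formal arc $\Gamma:\calo\to\C[[\tau]]$ with $\Gamma(f)=\tau$ and the following property. For every $L$ and all sufficiently large $k$,
\[ u\circ g^k\equiv\Gamma(u)(\mu^kf)\pmod{f^L\calo}\qquad\text{for all }u\in\calo. \]
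\end{claim}

\begin{proof}
For $u\neq0$, let $o(u)$ be the minimum of $\ord_Du/\ord_Df$ over the components $D$ of $\{f=0\}$. These rational numbers have bounded denominators. If $o(u)=p/q$ in lowest terms, then $u^q=f^pu_1$ with $u_1\in\calo$, by normality.

If $u_1(x)=0$, then $g^*u_1$ vanishes on $\{f=0\}$, so $o(g^*u)>o(u)$. If $u_1(x)\neq0$, then $\frac1q\operatorname{div}f$ is a principal divisor. Since $f$ is not a proper power, $q=1$. In this case
\[ o\big(g^*(u-u_1(x)f^p)\big)>o(u). \]
Here we put $o(0)=\infty$. Iterating, we find $u\circ g^k\in\C[f]+f^L\calo$ for large $k$.

Choose $k$ which works for a set of generators of $\m$. Then it works for all of $\calo$, and the formula of the Claim defines a homomorphism $\calo\to\C[\tau]/\tau^L$. Applying $g^*$, we see that it does not depend on $k$. These homomorphisms are compatible as $L$ varies, and $\Gamma$ is their limit.
\end{proof}

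The next claim is N\'eron's smoothening process \cite[Ch.~3]{BLR}. We recall the argument in our setting.

\begin{claim}
After finitely many blow-ups of the successive centres of $\Gamma$, the space is smooth at the centre of $\Gamma$, and $f$ is a coordinate there.
\end{claim}

\begin{proof}
Embed $X$ in $\C\times\C^N$ by $(f,w)$, with codimension $c$. Outside $\{f=0\}$, the space $X$ is smooth and $f$ is a submersion. Hence there are equations $R_1,\dots,R_c$ vanishing on $X$ for which the least order $\delta$ along $\Gamma$ of a maximal minor of $\6R/\6w$ is finite. If $\delta=0$, we are done.

Otherwise, after a linear change of the equations, $\6R_1/\6w=0$ at $x$. Since $R_1$ vanishes on $\Gamma$, also $\6R_1/\6f=0$ at $x$. In the chart $w=fw'$ of the blow-up, the functions $R_1/f^2,R_2/f,\dots,R_c/f$ are holomorphic and vanish on the strict transform. For these equations, $\delta$ has dropped by one.
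\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $j:X^\sharp\to X$ be the composition of these $L$ blow-ups, and let $x^\sharp$ be the centre of $\Gamma$. The maximal ideal $\m^\sharp$ of $x^\sharp$ is generated by $f$ and the functions $(w_\alpha-P_\alpha(f))/f^L$, where $P_\alpha$ is the Taylor polynomial of degree $L$ of $\Gamma(w_\alpha)$. By Claim \ref{arc}, for large $k$ there is a map
\[ i:(X,x)\to(X^\sharp,x^\sharp),\qquad j\circ i=g^k,\qquad i^*\m^\sharp\subset(f). \]
Put $F=i\circ j$. Since $F^{l+1}=i\,g^{kl}j$, the iterates of $F$ converge to $x^\sharp$.

We show first that $F$ comes from a smooth Kato datum. Let $Y'\to Y_k$ be a copy of $j$ performed at $\sigma_k(x)$. Then $Y'$ is the blow-up of an $\m$-primary ideal $I'$ of $X$. It contains a copy of the germ $(X^\sharp,x^\sharp)$, on which the natural meromorphic map $Y'\dashrightarrow X^\sharp$ equals $F$. The graph of this meromorphic map is the blow-up of $J=I'\cdot\calo_{X^\sharp}$. So $F$ lifts to an open embedding into the blow-up of $J$.

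The ideal $F^*J$ is principal with zero set $\{f=0\}$, so it equals $(f^m)$ for some $m$. Since $F^*\m^\sharp\subset(f)$, the $\m^\sharp$-primary ideal $J'=J+(\m^\sharp)^m$ has the same pullback. Hence $F$ lifts to the blow-up of $J'$. The lift is still an immersion, because the ratios of generators of $J$ are among its components. It therefore lifts to an open embedding into the normalization. Resolving the singularities of this normalization, we obtain a smooth Kato datum with germ $F$. Let $M^\sharp$ be its manifold.

It remains to compare the two manifolds. Let $\rho:V\to X$ and $\rho^\sharp:V^\sharp\to X^\sharp$ be the maps \eqref{rho}, with $V$ so small that $i\rho(V)$ is relatively compact in the ball over which $V^\sharp$ lies. The map
\[ \Psi=(\rho^\sharp)^{-1}\circ i\circ\rho \]
is defined where $f\circ\rho\neq0$. It is injective there, because $g^k$ is injective outside $\{f=0\}$. It intertwines $\gamma^k$ with the deck transformation $\gamma^\sharp$. The closure of its graph is an irreducible component of the analytic set $\{i\rho(q)=\rho^\sharp(q')\}\subset V\times V^\sharp$.

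This closure is proper over $V$. Indeed, suppose $\Psi(q)\in(\gamma^\sharp)^{l+1}V^\sharp$. Then $i\rho(q)=F^{l+1}(w)=i\,g^{kl}j(w)$ for some $w$ in a fixed small ball. By injectivity, $\rho(q)=g^{kl}j(w)$. So $q$ lies in the $\gamma^{kl}$-translate of a fixed neighbourhood of $\infty$. In other words, $\Psi(q)\to\infty$ implies $q\to\infty$.

Thus $\Psi$ is meromorphic, and descends to $M(X,\pi_k,\sigma_k)\dashrightarrow M^\sharp$. By equivariance this map is generically injective. Both manifolds are compact of dimension $n$, so it is bimeromorphic.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $M$ is projective, it embeds into the exceptional divisor of a Hopf manifold blown up at one point. Otherwise, by Theorem \ref{structure}, $M$ is a point modification of $M(X,\pi,\sigma)$ for a normal datum. Let $M_k$ be the cyclic covering of $M$ induced by $M(X,\pi_k,\sigma_k)$.

If $\pi$ is not the identity and $dg$ is not nilpotent, Proposition \ref{linear} gives the second alternative of the theorem.

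In the remaining cases, $M(X,\pi_k,\sigma_k)$ embeds into the manifold $\mathcal K$ of a smooth Kato datum, of any sufficiently large dimension. This is Corollary \ref{extension}, with $k=1$, when $\pi$ is the identity, and Proposition \ref{nilpotent} when $dg$ is nilpotent.

Each of the finitely many local modifications in $M_k\to M(X,\pi_k,\sigma_k)$ satisfies the assumptions of Lemma \ref{toric}. Indeed, $M_k$ is smooth, so we can take for $Z_i$ the irreducible components of the exceptional divisor. If $\dim\mathcal K$ is large, we obtain a point modification of $\mathcal K$ which contains $M_k$ as a closed submanifold.

The converse was proved in Proposition \ref{converse}. \qed

\section{Applications}\label{appl}

When $A$ is trivial, so is the relatively ample bundle $\mathcal A$. Then $\hat\pi$ is an isomorphism, and Corollary \ref{extension} embeds $M$ itself into a (possibly non-linear) Hopf manifold. This recovers the embeddability of LCK manifolds with potential \cite{OV2}, by an argument which is the same in all dimensions $n\geq2$.

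In Kodaira's setting, the vanishing of $H^2(M,\calo)$ makes the integrality condition automatic. The analogue for LCK manifolds involves only the germ of $M$ along one real hypersurface.

\begin{theorem}\label{criterion}
Let $M$ be a compact non-K\"ahler LCK manifold, $\dim_\C M\geq3$. Let $S\subset M$ be a closed connected real hypersurface such that the Lee form is exact on $M\setminus S$. Assume that
\[ H^2(S,\R)=0,\qquad H^1(S,\calo_M)=0, \]
where the second group is the direct limit over the neighbourhoods of $S$. Then $M$ is of Hodge type. Consequently, a finite cyclic covering of $M$ embeds into an LCK Kato manifold, or is bimeromorphic to one.
\end{theorem}

\begin{proof}
The Lee class is a non-zero multiple of the class dual to $S$. So the weight covering is infinite cyclic, with K\"ahler form $\Omega$ satisfying $\gamma^*\Omega=\lambda^{-1}\Omega$. We choose $t$ so that the preimage of $S$ is $t^{-1}(\Z)$. Put $G=M\setminus S$.

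The two assumptions give a potential for $\Omega$ near a lift of $S$. Cutting it off and extending by automorphy, we get
\[ \Omega=\lambda^{\lfloor t\rfloor}\beta+dd^c\phi, \]
where $\beta$ is a closed real $(1,1)$-form with compact support in $G$.

The bundles $L_z$ are trivial on $G$ and near $S$. So there is an exact sequence
\[ H^1(S,\calo_M)\to H^2_c(G,\calo)\to H^2(M,L_z), \]
and Proposition \ref{vanishing} gives $H^2_c(G,\calo)=0$. (That proposition uses only the automorphy of $\Omega$.) By the exponential sequence, every class in $H^2_c(G,\Z)$ is the Chern class of a holomorphic line bundle with a frame near $S$. Hence
\[ \beta=\sum x_j\Theta(A_j)+d\eta, \]
where the $x_j$ are real, the $A_j$ have holomorphic unit frames near $S$, and $\eta$ is real with compact support in $G$. Comparing types, $\bar\6\eta^{0,1}=0$.

Perturb the $x_j$ to rational numbers, and perturb $\lambda$ so that $H^1(M,L_{1/\lambda})=0$, keeping $\eta$ and $\lambda^{-t}\phi$ fixed. The form $\Omega$ remains positive. Now $\lambda^{\lfloor t\rfloor}\eta^{0,1}$ is $\bar\6$ of an automorphic function, so $\lambda^{\lfloor t\rfloor}d\eta$ can be absorbed into $dd^c\phi$. A multiple of $\Omega$ is then of Hodge type.
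\end{proof}

The assumptions on $S$ hold, for instance, if $n\geq4$ and a neighbourhood of $S$ is biholomorphic to a neighbourhood of the link of an isolated complete intersection singularity, with $S$ corresponding to the link. No convexity of $S$ is needed in Theorem \ref{criterion}.

\end{document}
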